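\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gSp}{\operatorname{\mathbf{Sp}}}
\newcommand{\gSO}{\operatorname{\mathbf{SO}}}

\title[The first Witt index of a hermitian form]{The first Witt index of a hermitian form and the canonical dimension of its flag variety}
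\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E39, 11E81, 14M17, 16W10}
\keywords{hermitian form, algebra with involution, twisted flag variety, Witt index, canonical dimension}

\begin{document}

\begin{abstract}
We determine, up to field extensions of odd degree, the possible values of the first Witt index of a hermitian form over a division algebra with involution of any type and any $2$-power degree. They are the same as for quadratic forms. We express the canonical $2$-dimension of the variety of isotropic lines through this index and extend the separation theorems of Hoffmann and of Karpenko and Merkurjev. There are two exceptional families, both of rank $3$. As applications, we obtain gaps in the ranks of anisotropic forms and realize every $2^r\ge 4$ as a hermitian $u$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic different from $2$. Let $D$ be a finite-dimensional division algebra with center $Z$ and with an involution $\tau$ such that $Z^\tau=F$. The involution may be orthogonal, symplectic or unitary. We assume that the degree $d$ of $D$ is a power of $2$, which is automatic in the first two cases. All hermitian forms are nondegenerate forms over $(D,\tau)$, and the {\em rank} of a form is the dimension of its space over $D$. Three subjects meet in this paper: {\em twisted flag varieties} of classical groups, the {\em generic splitting} of quadratic forms, and the {\em isotropy of involutions} over splitting fields.

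\medskip

We begin with flag varieties. A form $h$ of rank $n\ge 3$ defines the variety $X=X_h$ of its totally isotropic submodules of reduced dimension $d$. It is projective and homogeneous under the connected group of isometries of $h$, its $F$-points are the isotropic $D$-lines, and
\[
\dim X=(n-2)\dim_F D+\dim_F\Skew(D,\tau).
\]
For $D=F$ it is a quadric. Merkurjev, Neshitov and Zainoulline \cite{MNZ} approach twisted flag varieties through the versal one. We are concerned with arbitrary forms, and we ask how far the variety $X$ can be compressed and which forms become isotropic over $F(X)$.

\medskip

For quadrics both answers are expressed through the {\em first Witt index} $i_1(\phi)$, the Witt index of an anisotropic form $\phi$ over the function field of its quadric. Its possible values were conjectured by Hoffmann and determined by Karpenko \cite{Ka03}. Karpenko and Merkurjev \cite{KM03} showed that the number $\dim\phi-i_1(\phi)$ controls rational maps between quadrics, which refines Hoffmann's separation theorem \cite{Ho95}. If $D$ is a quadratic extension of $F$, or a quaternion algebra with its canonical involution, then a hermitian form is determined by a quadratic form over $F$ and these results apply; for the first case see Semenov and Zainoulline \cite{SZ10}. For other $(D,\tau)$ there is no such quadratic form over $F$.

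\medskip

One does appear over a generic splitting field of $D$. The isotropy theorems of Karpenko and Tignol \cite{Ka13} and of Karpenko and Zhykhovich \cite{KZ13} compare it with $h$, up to extensions of odd degree. This suggests the following terminology. The {\em $2$-Witt index} $i(h)$ is the maximum of the Witt indices of $h$ over the finite extensions of $F$ of odd degree. The form is {\em $2$-anisotropic} if $i(h)=0$, and {\em $2$-isotropic} otherwise. A field extension $L/F$ is {\em admissible} if $D\otimes_F L$ is a division ring.

We call a form $h$ of rank at least $3$ {\em exceptional} if $F(X_h)$ is not admissible. If $h$ is $2$-anisotropic and not exceptional, its {\em first Witt index} is
\[
i_1(h):=i(h_{F(X_h)}).
\]
In rank $3$ this number is $1$, and we put $i_1=1$ for all forms of rank $2$ or $3$.

\medskip

Writing $v$ for the $2$-adic valuation, we can state our result.

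\begin{thmm}
A form of rank $n\ge 3$ is exceptional if and only if $n=3$, the involution $\tau$ is orthogonal, the discriminant of the adjoint involution is trivial, and either $d=2$, or $d=4$ and one component of the Clifford algebra is split.

Let $h$ be a $2$-anisotropic form of rank $n\ge 3$ which is not exceptional.
\begin{enumerate}
\item The number $i=i_1(h)$ satisfies
\[
i\le 2^{v(n-i)}.
\]
Conversely, every $i$ with $1\le i<n$ satisfying this inequality is the first Witt index of a $2$-anisotropic non-exceptional form of rank $n$ over some admissible extension of $F$.
\item If a $2$-anisotropic form $g$ of rank $m$ becomes $2$-isotropic over $F(X_h)$, then
\[
m-i_1(g)\ge n-i_1(h).
\]
In particular, $g$ stays $2$-anisotropic if $m\le 2^r<n$ for some $r$.
\item The canonical $2$-dimension of $X_h$ is
\[
\cdim_2 X_h=(n-i_1(h)-1)\dim_F D+\dim_F\Skew(D,\tau).
\]
In particular, $X_h$ is $2$-incompressible if and only if $i_1(h)=1$.
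\end{enumerate}
\end{thmm}

The deep input consists of the theorems cited above. The passage from them to (1) and (2) has to deal with one difficulty: a single step in the splitting of $h$ may correspond to many steps in the splitting of the associated quadratic form. We show that this happens only when $i_1(h)=1$, and that the intermediate steps cost less than one unit of rank. The proof of (3) follows the parity argument of \cite{KM03}; the count of Tate summands which it uses appears, for orthogonal involutions, in \cite{Ka13}.

\medskip

The result falls short of a full analogue of the quadratic theory, since it holds only up to extensions of odd degree. Removing this restriction would require Springer's theorem for hermitian forms, which is open in general (see \cite{BQ14}, and \cite{No26} for recent progress) and which we do not prove. It is known for quaternion algebras with an involution of the first kind \cite{PSS01}, and in that case $i(h)$ is the usual Witt index.

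\medskip

In section~\ref{transfer} we attach a quadratic form to $h$ and prove the inequalities in (1) and (2) and the formula in (3). In section~\ref{cases} we go through the three types to find the exceptional forms and to realize all values of the first Witt index. Section~\ref{appl} contains two applications.

\section{Hermitian forms and the generic splitting of quadratic forms}\label{transfer}

We write $i_W$ for the Witt index of a quadratic form. It does not change under purely transcendental extensions nor, by Springer's theorem, under extensions of odd degree. We also use that a twisted flag variety with a rational point is rational.

\subsubsection*{Splitting patterns}

Let $q$ be an anisotropic quadratic form over a field $K$. Its {\em splitting pattern} $P(q)$ is the set of the numbers $i_W(q_E)$ for all field extensions $E/K$. Let $0=j_0<j_1<\cdots$ be its elements. In Knebusch's generic splitting tower $K=K_0\subset K_1\subset\cdots$ one has $i_W(q_{K_t})=j_t$, and $K_t$ is the function field of the quadric of the anisotropic part of $q_{K_{t-1}}$. This anisotropic part has dimension $\dim q-2j_{t-1}$ and first Witt index $j_t-j_{t-1}$ (see \cite[\S25]{EKM}).

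We need the following two theorems. Let $\phi$ and $\psi$ be anisotropic quadratic forms of dimension at least $2$. By \cite{Ka03} (see also \cite[\S79]{EKM}),
\begin{equation}\label{karp}
i_1(\phi)\le 2^{v(\dim\phi-i_1(\phi))}.
\end{equation}
By \cite{KM03} (see also \cite[\S76]{EKM}), if $\phi$ is isotropic over the function field of the quadric of $\psi$, then
\begin{equation}\label{km}
\dim\phi-i_1(\phi)\ge\dim\psi-i_1(\psi).
\end{equation}

\subsubsection*{The associated quadratic form}

Let $\SB(D)$ be the Severi--Brauer variety of $D$ and let $\SB_2(D)$ be the variety of right ideals of reduced dimension $2$. We define an $F$-variety $Y$ and a $2$-power $e$ by the table
\[
\begin{array}{c|ccc}
\tau & \text{orthogonal} & \text{symplectic} & \text{unitary}\\ \hline
Y & \SB(D) & \SB_2(D) & R_{Z/F}\SB(D)\\
e & d & 2d & 2d
\end{array}
\]
and set $K=F(Y)$.

Fix a Morita equivalence over $K$. In the orthogonal case it turns $h_K$ into a quadratic form $q_h$. In the symplectic case it turns $h_K$ into a hermitian form $h'$ over a quaternion $K$-algebra $H$ with the canonical involution, and in the unitary case into a hermitian form $h'$ over $Z\otimes_F K$. In these two cases we put $q_h(x)=h'(x,x)$.

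If $h$ has rank $n$, then $\dim q_h=en$. The assignment $h\mapsto q_h$ commutes with orthogonal sums and with multiplication by quadratic forms over $F$, and it sends hyperbolic forms to hyperbolic forms. The same construction applies over any admissible extension $L/F$, with $L(Y)$ in place of $K$.

\begin{lem}\label{points}
Let $h$ have rank at least $3$ and let $E/K$ be a field extension. Then $X_h(E)\ne\emptyset$ if and only if $i_W((q_h)_E)\ge e$.
\end{lem}

\begin{proof}
In the orthogonal case $X_h$ becomes over $K$ the grassmannian of totally isotropic $d$-dimensional subspaces of $q_h$.

In the symplectic case, if $H_E$ is a division algebra, then $X_h$ has an $E$-point exactly when $h'_E$ has Witt index at least $d/2$, and $i_W((q_h)_E)$ is four times this Witt index. In the unitary case, if $Z\otimes_F E$ is a field, then $X_h$ has an $E$-point exactly when $h'_E$ has Witt index at least $d$, and $i_W((q_h)_E)$ is twice this Witt index.

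Finally, if $H_E$ or $Z\otimes_F E$ is split, then the group of $h$ is split over $E$ and $(q_h)_E$ is hyperbolic. So both conditions hold.
\end{proof}

Call a field extension $E/F$ {\em splitting} if, respectively in the three cases, $D_E$ is split, $D_E$ has index $2$, or $Z\otimes_F E$ is a field which splits $D$. The isotropy theorems say the following.

\begin{thm}[{\cite[Theorem 1 and Theorem A of the Appendix]{Ka13}, \cite{KZ13}}]\label{isotropy}
If the adjoint involution of $h$ becomes isotropic over every splitting extension of $F$, then $h$ is $2$-isotropic.
\end{thm}

\begin{cor}\label{index}
For every admissible extension $L/F$ we have
\[
i_W\bigl((q_h)_{L(Y)}\bigr)=e\cdot i(h_L).
\]
\end{cor}

\begin{proof}
We may assume that $L=F$. Choose an extension of odd degree over which the Witt index of $h$ equals $i(h)$. Passing to it changes neither side. So we may assume that $h$ is the sum of $i(h)$ hyperbolic planes and a $2$-anisotropic form $h_0$. It remains to show that $q_{h_0}$ is anisotropic.

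Suppose that it is isotropic, so that the adjoint involution of $h_0$ is isotropic over $K$. Let $E/F$ be a splitting extension. Then $Y(E)\ne\emptyset$, hence $E(Y)$ is purely transcendental over $E$. It contains $K$, so the involution is isotropic over $E(Y)$ and therefore over $E$. By Theorem~\ref{isotropy} the form $h_0$ is $2$-isotropic, a contradiction.
\end{proof}

\subsubsection*{The first Witt index}

For the rest of this section $h$ is a $2$-anisotropic non-exceptional form of rank $n\ge3$. We write $X=X_h$ and $q=q_h$. By Corollary~\ref{index} the form $q$ is anisotropic.

\begin{lem}\label{first}
The smallest element of $P(q)$ which is at least $e$ equals $e\cdot i_1(h)$.
\end{lem}

\begin{proof}
Since $K(X)=F(X)(Y)$, Corollary~\ref{index} gives $i_W(q_{K(X)})=e\cdot i_1(h)\ge e$. Let $E/K$ be any extension with $i_W(q_E)\ge e$. By Lemma~\ref{points} the field $E(X)$ is purely transcendental over $E$. Hence
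\[
i_W(q_E)=i_W(q_{E(X)})\ge i_W(q_{K(X)}).\qedhere
\]
\end{proof}

\begin{prop}\label{values}
We have $i_1(h)\le 2^{v(n-i_1(h))}$. If $i_1(h)>1$, then $i_1(q)=e\cdot i_1(h)$.
\end{prop}

\begin{proof}
Put $i=i_1(h)$ and let $j$ be the largest element of $P(q)$ which is less than $e$. By Lemma~\ref{first} the next element of $P(q)$ is $ei$. The corresponding form in the generic splitting tower of $q$ has dimension $en-2j$ and first Witt index $ei-j$. So \eqref{karp} gives
\begin{equation}\label{step}
ei-j\le 2^{v(e(n-i)-j)}.
\end{equation}

Suppose that $j>0$. As $e$ is a power of $2$ and $j<e$, we have $v(e(n-i)-j)=v(j)$ and $j+2^{v(j)}\le e$. Then \eqref{step} gives $ei\le e$. Hence $i=1$, and there is nothing to prove.

Suppose that $j=0$. Then $i_1(q)=ei$, and dividing \eqref{step} by $e$ we obtain the required inequality.
\end{proof}

\subsubsection*{Separation}

\begin{prop}\label{separation}
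If a $2$-anisotropic form $g$ of rank $m$ becomes $2$-isotropic over $F(X)$, then $m-i_1(g)\ge n-i_1(h)$.
\end{prop}

\begin{proof}
Since $F(X)$ is admissible, $m\ge 2$. Every element of $P(q_g)$ which is at least $e$ is at least $e\cdot i_1(g)$. This is clear if $m\le 3$. If $m\ge 4$, it follows from Lemma~\ref{first}, because $g$ is then not exceptional by Proposition~\ref{exceptional} below, whose proof is independent of this section.

Let $K=K_0\subset K_1\subset\cdots$ be the generic splitting tower of $q$, with Witt indices $j_0<j_1<\cdots$. By Lemma~\ref{first} there is an $s$ with $j_{s-1}<e$ and $j_s=e\cdot i_1(h)$. By Lemma~\ref{points} the extension $K_s(X)/K_s$ is purely transcendental. Using Corollary~\ref{index} for $g$ over $F(X)$ we obtain
\[
i_W\bigl((q_g)_{K_s}\bigr)\ge i_W\bigl((q_g)_{K(X)}\bigr)\ge e.
\]

Let $t\le s$ be the least number such that $q_g$ has Witt index at least $e$ over $K_t$. This Witt index is then at least $e\cdot i_1(g)$. Since $q_g$ is anisotropic, $t\ge1$. Let $j<e$ be the Witt index of $q_g$ over $K_{t-1}$. The anisotropic part of $(q_g)_{K_{t-1}}$ has dimension $em-2j$ and acquires Witt index at least $e\cdot i_1(g)-j$ over $K_t$. Hence any subform $\phi$ of it with
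\[
\dim\phi=e\,(m-i_1(g))-j+1
\]
becomes isotropic over $K_t$.

We apply \eqref{km} to $\phi$ and to the anisotropic part of $q_{K_{t-1}}$. As $j_{t-1}<e$ and $j_t\le e\cdot i_1(h)$, we get
\[
e\,(m-i_1(g))\ge\dim\phi-i_1(\phi)\ge en-j_{t-1}-j_t>e\,(n-i_1(h)-1).
\]
It remains to divide by $e$.
\end{proof}

\begin{cor}\label{hoffmann}
If $m\le 2^r<n$, then every $2$-anisotropic form of rank $m$ stays $2$-anisotropic over $F(X)$.
\end{cor}

\begin{proof}
Put $c=n-i_1(h)$. If $c<2^r$, then Proposition~\ref{values} gives $n\le c+2^{v(c)}\le 2^r$, which is false. So $c\ge 2^r\ge m$, and we apply Proposition~\ref{separation}.
\end{proof}

\subsubsection*{Canonical dimension}

We recall two facts from \cite{KM06}. The canonical $2$-dimension of a smooth complete variety $X$ is the least dimension of a closed subvariety $T\subset X$ such that $T_{F(X)}$ has a closed point of odd degree. Two such varieties have the same canonical $2$-dimension if each has a closed point of odd degree over the function field of the other. The variety $X$ is {\em $2$-incompressible} if $\cdim_2X=\dim X$.

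\begin{lem}\label{incompr}
If $i_1(h)=1$, then $X$ is $2$-incompressible.
\end{lem}

\begin{proof}
Put $N=\dim X$. For $\alpha\in\CH_N(X\times X)$ let $m_1(\alpha)$ and $m_2(\alpha)$ be its degrees over the two factors. If $\cdim_2X<N$, then the closure of a point of odd degree on $T_{F(X)}$, with $\dim T<N$, gives a class with $m_1$ odd and $m_2=0$. So it suffices to show that $m_1(\alpha)+m_2(\alpha)$ is always even.

The trace of $\alpha$ as an endomorphism of the Chow motive of $X$ is the degree of the zero-cycle obtained by restricting $\alpha$ to the diagonal. It is even, since $h$ is $2$-anisotropic.

We compute this trace over a field $L$ which is a union of extensions of odd degree of $F(X)$ and has only finite extensions of $2$-power degree. The algebra $D_L$ is a division ring and $h_L$ has Witt index $1$. So the space of $h_L$ decomposes as
\[
V=V_1\oplus V_0\oplus V_{-1},
\]
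where $V_1$ and $V_{-1}$ are isotropic lines spanning a hyperbolic plane, and its orthogonal complement $V_0$ is anisotropic. Let $\Gm$ act on $V_a$ with weight $a$. This is an action by isometries, so it induces an action on $X_L$.

A fixed $L$-point is an isotropic $D_L$-line contained in one of the spaces $V_a$, hence it is $V_1$ or $V_{-1}$. The tangent space at $V_{\pm1}$ is contained in $\Hom_{D_L}(V_{\pm1},V/V_{\pm1})$. So its weights are all negative at one of these points and all positive at the other. Let $T_1,\dots,T_l$ be the remaining components of the fixed locus. They have no $L$-points, so all their zero-cycles have even degree.

By the motivic Bia{\l}ynicki-Birula decomposition \cite{Br05}, the motive of $X_L$ is the sum of the motives of the fixed components, each twisted by the number of positive tangent weights:
\[
M(X_L)\simeq\Z\oplus\Z(N)\oplus\bigoplus_{k=1}^l M(T_k)(a_k).
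\]
The trace of $\alpha$ is the sum of the traces of its diagonal entries. Over an algebraic closure the first two summands account for the whole of the groups $\CH_0\simeq\Z$ and $\CH_N\simeq\Z$. So the first two entries are $m_1(\alpha)$ and $m_2(\alpha)$, in some order. The trace of any other entry is the degree of a zero-cycle on some $T_k$, hence is even. Therefore $m_1(\alpha)+m_2(\alpha)$ is even.
\end{proof}

\begin{thm}\label{cdim}
We have $\cdim_2X=(n-i_1(h)-1)\dim_FD+\dim_F\Skew(D,\tau)$.
\end{thm}

\begin{proof}
Let $g$ be a nondegenerate subform of $h$ of rank $m=n-i_1(h)+1$. It is $2$-anisotropic, and $m\ge 3$ since $i_1(h)\le n/2$.

Over some extension $L$ of $F(X)$ of odd degree the form $h$ has a totally isotropic subspace of dimension $i_1(h)$. This subspace meets the space of $g$, so $X_g(L)\ne\emptyset$. Since $L$ is admissible and $L(X_g)/L$ is purely transcendental, $g$ is not exceptional. On the other hand, $h$ is isotropic over $F(X_g)$. Hence $\cdim_2X=\cdim_2X_g$.

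Proposition~\ref{separation}, applied in both directions, gives $m-i_1(g)=n-i_1(h)$, that is, $i_1(g)=1$. By Lemma~\ref{incompr} we have $\cdim_2X_g=\dim X_g$, which is the stated number.
\end{proof}

\section{Exceptional forms and realization of the Witt indices}\label{cases}

In this section we finish the proof of the main theorem by examining the three types in turn.

\begin{prop}\label{exceptional}
A form $h$ of rank $n\ge3$ is exceptional exactly in the two cases listed in the main theorem.
\end{prop}

We may assume that $d\ge2$. For involutions of the first kind we use the index reduction formula of Merkurjev, Panin and Wadsworth \cite{MPW96,MPW98}:
\begin{equation}\label{mpw}
\ind D_{F(X)}=\gcd_{\psi}\bigl([F_\psi:F]\cdot N_\psi\cdot\ind(D\otimes_F A_\psi)\bigr).
\end{equation}
Here $\psi$ runs through the characters of the center of the simply connected group of $h$, the field $F_\psi$ is the field of definition of $\psi$, and $A_\psi$ is the Tits algebra. Further, $N_\psi$ is the greatest common divisor of the dimensions of the $F_\psi$-representations with central character $\psi$ of the parabolic subgroup of type $X$ in the quasi-split inner form. The trivial character contributes $d$.

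Put $2k=(n-2)d$. We write weights as pairs $(\lambda,\mu)$, where $\lambda$ has $d$ coordinates and $\mu$ has $k$. The weight multiplicities of any representation of the parabolic subgroup are invariant under the Weyl group $W'$ of its Levi subgroup. This group permutes the coordinates of $\lambda$, and it acts on $\mu$ by permutations and sign changes. In type $D$ the number of changed signs is even.

\subsection{\it Type $C$ (symplectic involutions)}\label{typeC}

\

\medskip

The Levi subgroup is $\gGL_d\times\gSp_{2k}$. A weight with nontrivial central character has integral coordinates with odd sum. Recall that $\binom{a}{s}$ is divisible by $2^{v(a)}$ if $s$ is odd.

Suppose that $\lambda$ has an odd number $s$ of odd coordinates. Recording their positions maps the $W'$-orbit of the weight equivariantly onto the set of $s$-element subsets of a $d$-element set. So the size of the orbit is divisible by $d$.

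Otherwise $\mu$ has an odd number $s$ of odd coordinates, and the orbit maps onto a set with $\binom{k}{s}$ elements. The group of sign changes acts on the fibers without fixed points, so they have even size. The size of the orbit is then divisible by $2^{v(2k)}$, hence by $d$.

Thus $d$ divides $N_\psi$, and by \eqref{mpw} the form $h$ is not exceptional.

\subsection{\it Type $D$ (orthogonal involutions)}

\

\medskip

The Levi subgroup is a double cover of $\gGL_d\times\gSO_{2k}$. There are three nontrivial characters: the vector character, whose Tits algebra is Brauer equivalent to $D$, and two half-spin characters. The latter are defined over $F$ if and only if the discriminant is trivial, and then their Tits algebras are the components $C_+$ and $C_-$ of the Clifford algebra (see \cite[\S27]{KMRT}).

Let $\psi$ be the vector character. If $k\ge 2$, then the even sign changes fix no nonzero $\mu$, so the argument of \ref{typeC} shows that $d$ divides $N_\psi$. Let $k=1$, that is, $d=2$ and $n=3$. If the discriminant is nontrivial, then the Galois action changes the sign of $\mu$, and the same argument shows that $N_\psi$ is even. If the discriminant is trivial, then the standard character of $\gSO_2$ gives $N_\psi=1$, and $D$ splits over $F(X)$.

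Let $\psi$ be a half-spin character. All coordinates of $\mu$ lie in $\tfrac12+\Z$, so the even sign changes act freely and $2^{k-1}$ divides $N_\psi$. We have $2^{k-1}\ge d$ if $n\ge4$, and also if $n=3$ and $d\ge8$. Two cases remain.

If $n=3$ and $d=2$, we may assume by the above that the discriminant is nontrivial. Then $[F_\psi:F]=2$, so the term of $\psi$ in \eqref{mpw} is divisible by $d$.

If $n=3$ and $d=4$, then $N_\psi$ is even. So the term of $\psi$ is divisible by $4$ unless the discriminant is trivial and $A_\psi$ is Brauer equivalent to $D$. In degree $12$ the algebra $C_+\otimes C_-$ is Brauer equivalent to $D$ by \cite[(9.14)]{KMRT}, so the last condition means that the other component is split. In this case a $2$-dimensional half-spin representation of the Levi subgroup gives $N_\psi=2$, and the index of $D$ drops.

\subsection{\it Type $A$ (unitary involutions)}

\

\medskip

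Over $Z$ the variety $X$ becomes the variety of flags of submodules of reduced dimensions $d$ and $(n-1)d$ in $D^n$. It has a $Z$-point, so $Z(X)/Z$ is purely transcendental. Hence $D\otimes_FF(X)=D\otimes_ZZ(X)$ is a division ring.

This completes the proof of Proposition~\ref{exceptional}.

\subsection{\it Realization}

\

\medskip

If $\tau'$ is an involution on $D$ of the same type as $\tau$ and with the same restriction to $Z$, then scaling identifies hermitian forms over $(D,\tau)$ with those over $(D,\tau')$. So we are free to replace $\tau$ by $\tau'$.

\begin{lem}\label{pfister}
After an admissible extension of $F$ and such a replacement of $\tau$, the quadratic form $q_0=q_{\langle1\rangle}$ is similar to a Pfister form.
\end{lem}

\begin{proof}
This is clear for $d=1$. Let $d=2^a>1$. We adjoin indeterminates $u_1,w_1,\dots,u_a,w_a$ to $F$ and let $B$ be the tensor product of the quaternion algebras $(u_l,w_l)$. We first make $D$ isomorphic to $B\otimes_FZ$. By \cite{SV92}, the index of $D$ over the function field of $\SB(C)$ is the greatest common divisor of the numbers $\ind(D\otimes C^{\otimes s})$.

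If $Z=F$, we pass to the function field of $\SB(D\otimes B)$. The index of $D$ becomes $\gcd(\ind D,\ind B)=d$.

If $Z\ne F$, we pass to the function field of $R_{Z/F}\SB(D\otimes_FB)$. Over $Z$ this variety is $\SB(D\otimes_FB)\times\SB(D^{\mathrm{op}}\otimes_FB)$. So the index of $D$ becomes the greatest common divisor of the indices of the algebras $D^{\otimes(1+s-t)}\otimes_FB^{\otimes(s+t)}$. If $s+t$ is even, this algebra is equivalent to an odd power of $D$ and has index $d$. If $s+t$ is odd, its index is divisible by $d$, because the $u_l$ and $w_l$ are indeterminates over a field of definition of $D$.

Thus we may assume that $D=B\otimes_FZ$. We now use Becher's theorem \cite{Be08}: if a tensor product of quaternion algebras with involution is split and of orthogonal type, then its involution is adjoint to a Pfister form.

In the orthogonal case we take for $\tau$ a tensor product of orthogonal involutions, and the theorem applies directly to $(D,\tau)_K$.

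In the other two cases let $\tau_0$ be the symplectic involution on $B$ which is the product of the canonical involution on the first factor and of orthogonal involutions on the others. Over $K$ the algebra $B$ is Brauer equivalent to a quaternion algebra $H$. So
\[
(B,\tau_0)_K\simeq\Ad(\phi)\otimes(H,\gamma)
\]
for a quadratic form $\phi$, where $\gamma$ is the canonical involution. Let $n_H$ be the norm form of $H$. Then $(B,\tau_0)_K\otimes(H,\gamma)\simeq\Ad(\phi\otimes n_H)$, so $\phi\otimes n_H$ is similar to a Pfister form.

In the symplectic case we take $\tau=\tau_0$, and $q_0$ is similar to $\phi\otimes n_H$. In the unitary case, where $Z=F(\sqrt z)$, we take for $\tau$ the product of $\tau_0$ and the conjugation of $Z$. We may write $H=(z,c)$. Then $\tau_K$ is adjoint to the hermitian form $\phi\otimes\langle1,-c\rangle$ over $Z\otimes_FK$, and again $q_0$ is similar to $\phi\otimes n_H$.
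\end{proof}

\begin{prop}
Let $n\ge3$ and $1\le i<n$ with $i\le2^{v(n-i)}$. Over some admissible extension of $F$ there is a $2$-anisotropic non-exceptional form $h$ of rank $n$ with $i_1(h)=i$.
\end{prop}

\begin{proof}
We may assume that $q_0$ is similar to a Pfister form. It is anisotropic by Corollary~\ref{index}. Write $n-i=2^rb$ with $r=v(n-i)$, and adjoin indeterminates $x_1,\dots,x_r$ and $y_0,\dots,y_b$ to $F$. Split the monomial diagonalization of $\pi=\bigotimes_l\langle1,x_l\rangle$ as $\pi=\pi'\perp\pi''$ with $\dim\pi'=i$. As in the standard examples for quadratic forms, put
\[
\phi=y_0\pi'\perp\langle y_1,\dots,y_b\rangle\otimes\pi\qquad\text{and}\qquad h=\phi\otimes\langle1\rangle.
\]
The entries of $\phi$ are distinct square-free monomials. So $q_h=\phi\otimes q_0$ is anisotropic, and $h$ is $2$-anisotropic of rank $n$.

Adjoining $\sqrt{-y_0y_1}$ again gives a field of rational functions, hence an admissible extension, and it makes $h$ isotropic. So $h$ is not exceptional. After this extension $q_h$ is the sum of $ei$ hyperbolic planes and the anisotropic form
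\[
\bigl(y_1\pi''\perp\langle y_2,\dots,y_b\rangle\otimes\pi\bigr)\otimes q_0.
\]
Hence $ei\in P(q_h)$.

On the other hand, $q_h$ is a subform of codimension $e(2^r-i)$ in $\langle y_0,\dots,y_b\rangle\otimes\pi\otimes q_0$. The latter is a sum of at least two scalar multiples of a Pfister form of dimension $2^re$, so its Witt index is at least $2^re$ whenever it is isotropic. Therefore $q_h$ has Witt index at least $ei$ whenever it is isotropic. By Lemma~\ref{first} we have $i_1(h)=i$.
\end{proof}

\section{Applications}\label{appl}

\subsection{\it Gaps in the ranks of anisotropic forms}

If a $2$-anisotropic form $h$ of rank $n\ge4$ becomes hyperbolic over $F(X_h)$, then $n/2\le2^{v(n/2)}$, so $n$ is a power of $2$. The next statement generalizes this. It is the hermitian counterpart of Karpenko's theorem \cite{Ka04}, conjectured by Vishik: an anisotropic quadratic form in $I^N$ of dimension less than $2^{N+1}$ has dimension $2^{N+1}-2^t$ for some $t$.

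\begin{prop}
Let $r\ge2$ and let $h$ be a $2$-anisotropic form of rank $n$ with $0<n<2^{r+1}$. Suppose that for every admissible extension $L/F$ the number $n-2i(h_L)$ is either zero or at least $2^r$. Then $n=2^{r+1}-2^s$ for some $s$.
\end{prop}

\begin{proof}
Put $L_0=F$ and $h_0=h$. If $h_t\ne0$, let $L_{t+1}$ be an extension of odd degree of $L_t(X_{h_t})$ over which the Witt index of $h_t$ equals $i_1(h_t)$, and let $h_{t+1}$ be the anisotropic part of $h_t$ over $L_{t+1}$. By induction all $L_t$ are admissible and all $h_t$ are $2$-anisotropic, since a nonzero $h_t$ has rank at least $2^r\ge4$ and so is not exceptional.

Let $q_t=q_{h_t}$, a form over $L_t(Y)$, and let $S_t$ be the set of dimensions of the anisotropic parts of $q_t$ over all field extensions. We claim that every $c\in S_t$ with $c\le\dim q_{t+1}$ lies in $S_{t+1}$. Indeed, let $c$ be realized over a field $E$. Then $i_W((q_t)_E)\ge e$, so $E(X_{h_t})/E$ is purely transcendental by Lemma~\ref{points}. Some composite of $E(X_{h_t})$ and $L_{t+1}(Y)$ over $L_t(Y)(X_{h_t})$ has odd degree over $E(X_{h_t})$. By Springer's theorem it realizes $c$ as well.

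Let $h_u$ be the last nonzero form and let $m\ge2^r$ be its rank. Then $i_1(h_u)=m/2>1$. By Proposition~\ref{values} we have $i_1(q_u)=em/2$, that is, $S_u=\{0,em\}$. By the claim, $S_0$ has no nonzero element less than $2^re$.

Write $2^re=2^N$. By \cite{OVV}, a quadratic form lies in $I^N$ if all its nonzero anisotropic parts over field extensions have dimension at least $2^N$. So $q_h$ is an anisotropic form in $I^N$ of dimension $en<2^{N+1}$. By Karpenko's theorem $e(2^{r+1}-n)$ is a power of $2$.
\end{proof}

\subsection{\it Hermitian $u$-invariants}

The {\em $u$-invariant} of $(D,\tau)$ is the supremum of the ranks of anisotropic hermitian forms over it.

\begin{prop}
For every $(D,\tau)$ and every $r\ge2$ there is an admissible extension $L/F$ over which the $u$-invariant of $(D,\tau)$ equals $2^r$.
\end{prop}

\begin{proof}
We use a tower of function fields in the manner of Merkurjev (see \cite[\S38]{EKM}). Adjoin indeterminates $t_1,\dots,t_{2^r}$ to $F$ and let $g=\langle t_1,\dots,t_{2^r}\rangle$. The form $q_g$ is anisotropic, so $g$ is $2$-anisotropic.

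Consider the admissible extensions over which $g$ stays $2$-anisotropic. This class is closed under increasing unions and under extensions of odd degree. By Corollary~\ref{hoffmann} it is also closed under passing to the function field of $X_h$, where $h$ is $2$-anisotropic of rank $2^r+1$; such a form is not exceptional, as its rank is at least $5$.

Hence any form of rank $2^r+1$ over a field in the class becomes isotropic over a larger field in the class. By transfinite induction the same holds for all such forms at once. Repeating this countably many times and taking the union, we obtain a field $L$ in the class over which every form of rank $2^r+1$ is isotropic. Since $g_L$ is anisotropic, the $u$-invariant over $L$ is $2^r$.
\end{proof}

\end{document}
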